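\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\title{Linearization of random circle diffeomorphisms by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a random diffeomorphism of the circle, close to the rotations, with diophantine rotation number and Lyapunov exponent $\lambda$. Malicet proved by a KAM scheme that a smooth deterministic conjugation brings $f$ within distance $3|\lambda|^{1/2}$ of the rotations. We give a short proof which uses no KAM scheme, no smoothing operator and no expansion of $\lambda$. The conjugacy is explicit: it is the expected position, at a suitable time, of the lazy random walk generated by $f$. The constant $3$ is replaced by $1$. We also give a brief derivation of the second order expansion of $\lambda$.
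\end{abstract}

\section{Statement of results}

\subsection{Lyapunov exponent and distance to the rotations}

Let $f$ be a random diffeomorphism of the circle $\T=\R/\Z$, and let $g_n=f_{n-1}\circ\cdots\circ f_0$ be a product of $n$ independent copies of $f$. If one smooth change of coordinates turns almost every realization of $f$ into a rotation, then the Lyapunov exponent of this random walk vanishes. Malicet \cite{Malicet} proved a quantitative converse near diophantine rotations. Our purpose is to obtain it by a simpler method.

We keep the notations of \cite{Malicet}. The space $C^s(\T)$ of $1$-periodic $C^s$ functions has the norm $\|\varphi\|_s=\max_{j\leq s}\sup|\varphi^{(j)}|$. The group $\Diff_+^s(\T)$ consists of the increasing diffeomorphisms $g$ of $\R$ with $g-\Id\in C^s(\T)$, and $d_s(g,h)=\|g-h\|_s$. The rotation of angle $\alpha$ is $r_\alpha=\Id+\alpha$. The rotation number $\rho(g)\in\R$ is invariant by conjugation, and $g-r_{\rho(g)}$ always has a zero.

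\begin{Def}
A probability measure $\mu$ on $\T$ is stationary for $f$ if $\E[f_*\mu]=\mu$. Its Lyapunov exponent is $\lambda(\mu)=\E\int_\T\ln f'\,d\mu$.
\end{Def}

\begin{Def}
A random angle $\alpha$ is diophantine of type $(A,\sigma)$ if
$$\|\mathrm{dist}(q\alpha,\Z)\|_{L^2(\Omega)}\geq A|q|^{-\sigma}\qquad\text{for all }q\in\Z\setminus\{0\}.$$
\end{Def}

This condition gets weaker when $\sigma$ increases. So throughout the paper we take $A>0$ and an integer $\sigma\geq1$, and we set
$$k=6\sigma.$$

\begin{thm}\label{main}
Let $K\geq 3k$ be an integer. There are a neighborhood $\mathcal U$ of the set of rotations in $\Diff_+^K(\T)$ and a constant $C$, both depending only on $A,\sigma,K$, with the following property. If $f$ is a random diffeomorphism valued in $\mathcal U$ and $\alpha=\rho(f)$ is diophantine of type $(A,\sigma)$, then there is a non random $h\in\Diff_+^{K-k}(\T)$ such that
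$$d_{K-k}(h,\Id)\leq C\|d_K(f,r_\alpha)\|_{L^2(\Omega)}$$
and, for every stationary measure $\mu$ of $f$,
$$\|d_0(hfh^{-1},r_\alpha)\|_{L^2(\Omega)}\leq|\lambda(\mu)|^{1/2}.$$
\end{thm}

This contains the main theorem of \cite{Malicet} (Theorem 2 there), with $r=18\sigma$ and with the constant $1$ instead of $3$.

Malicet derives that theorem from the computations leading to the following expansion, his Theorem 1. We do not need it, but one of our lemmas gives it quickly, so we include a proof.

\begin{thm}\label{expansion}
Let $\alpha$ be diophantine of type $(A,\sigma)$, and let $f=r_\alpha+\zeta$ be a random element of $\Diff_+^{2k}(\T)$ with $f'\geq\frac12$ and $\ep=\|d_{2k}(f,r_\alpha)\|_{L^3(\Omega)}<\infty$. Let $\eta$ be the function of mean zero with Fourier coefficients
$$\hat\eta(q)=\frac{\E[\hat\zeta(q)e^{-2i\pi q\alpha}]}{1-\E[e^{-2i\pi q\alpha}]},\qquad q\neq0.$$
Then $\|\eta\|_1=O(\ep)$, and every stationary measure $\mu$ satisfies
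$$\lambda(\mu)=-\frac12\,\E\int_\T(\zeta'+\eta'-\eta'\circ r_\alpha)^2dx+O(\ep^3),$$
with implied constants depending only on $A$ and $\sigma$.
\end{thm}

\begin{rem}
The condition $f'\geq\frac12$ is not written in \cite{Malicet}, but Theorem \ref{expansion} requires some lower bound on $f'$. Indeed, if $\alpha$ is uniform and $\zeta$ is deterministic, then Lebesgue measure is stationary, and its exponent $\int\ln(1+\zeta')dx$ can tend to $-\infty$ while $\|\zeta\|_{2k}$ stays bounded.
\end{rem}

\subsection{Scheme of the proof and earlier work}

Write $hfh^{-1}=r_\alpha+\zeta$. We call $\zeta$ the \emph{error} and $\E\zeta$ the \emph{drift} in the coordinate $h$. The proof of Theorem \ref{main} has two independent parts.

First, if the drift is small compared with the error, then concavity of the logarithm bounds the error by $|\lambda|^{1/2}$ (Proposition \ref{exponent}). This is the only place where $\lambda$ is estimated.

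It remains to make the drift small, which is a linear problem in $h$. We let the random walk solve it. After making the walk lazy, we take
$$h_n=\E\big[g_n-\rho(f_0)-\cdots-\rho(f_{n-1})\big].$$
As long as the error is dominated by the drift, the drift in the coordinate $h_n$ stays bounded in $C^K$ and decays polynomially (Proposition \ref{decay}). Either this lasts forever and $h_n$ converges to a linearization, or it stops and the first part applies. Passing from $h_n$ to $h_{n+1}$ loses no derivative, so there is nothing to smooth and no rapid convergence to arrange.

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{Malicet}. It expands the stationary measure to second order, solves a cohomological equation, truncates the solution, and iterates at superexponential scales. Such KAM schemes are also used by Arnold \cite{Arnold} for one map, by Moser \cite{Moser} for commuting maps, and by Dolgopyat--Krikorian \cite{DK} and DeWitt \cite{DeWitt} for random maps in higher dimension. For one circle map, KAM iteration was avoided by Herman \cite{Herman85}, using the Schwarzian derivative under a stronger arithmetic condition, and by Alazard--Shao \cite{AS}, using paradifferential calculus.

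Several of our ingredients come from earlier work. Lemma \ref{stationary} is the first order part of \cite[Proposition 3.1]{Malicet}. In Proposition \ref{exponent}, the quadratic bound on the logarithm and the use of a zero of $\zeta$ follow \cite[Lemma 4.1]{Malicet}. Conjugating a map by an average of its iterates is a classical device of Herman \cite{Herman79}; see \cite{EN} for abelian actions. Coordinates with zero drift were constructed for random walks on the line by Deroin, Kleptsyn, Navas and Parwani \cite{DKNP}. Finally, playing a bound in a high norm against decay in a low norm is the way Klainerman and Ponce \cite{KP} dispensed with the Nash--Moser method for nonlinear evolution equations.

\section{Preliminaries}

We fix an integer $K\geq3k$ and set
$$M=\frac{2K}{k}\geq6.$$
The letter $C$ denotes constants depending only on $A,\sigma,K$, and $X\ll Y$ means $X\leq CY$.

\subsection{Some $C^s$ estimates}

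It is convenient to use seminorms which ignore constants. For periodic $\varphi$ and for a diffeomorphism $g$, we set
$$|\varphi|_0=\max\varphi-\min\varphi,\qquad |\varphi|_s=\sup|\varphi^{(s)}|\quad(s\geq1),\qquad \delta_s(g)=|g-\Id|_s.$$
By periodicity, $|\varphi|_0\leq\frac12\int_\T|\varphi'|dx$ and $|\varphi|_s\leq|\varphi|_{s+1}$. If $\varphi$ has a zero, then $\|\varphi\|_0\leq|\varphi|_0$. In particular $d_K(g,r_{\rho(g)})=\delta_K(g)$.

We need two classical estimates, which are proved in the appendix.

\begin{lem}[Kolmogorov inequality]\label{Kolmo}
Let $0\leq i<l\leq K$, and let $j=(1-\theta)i+\theta l$ be an integer, with $\theta\in[0,1]$. Then $|\varphi|_j\ll|\varphi|_i^{1-\theta}|\varphi|_l^{\theta}$ for $\varphi\in C^l(\T)$.
\end{lem}

\begin{lem}\label{compo}
Let $1\leq s\leq K$, $\varphi\in C^s(\T)$ and $f,g,h\in\Diff_+^s(\T)$.
\begin{enumerate}
\item[(a)] If $\delta_1(g)\leq1$, then $|\varphi\circ g|_s\leq|\varphi|_s+C\big(|\varphi|_s\,\delta_1(g)+|\varphi|_1\,\delta_s(g)\big)$.
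\item[(b)] If $\delta_1(f),\delta_1(g),\delta_1(h)$ are at most a small constant $c=c(K)>0$, then $\delta_s(gfh^{-1})\ll\delta_s(f)+\delta_s(g)+\delta_s(h)$.
\end{enumerate}
\end{lem}

\subsection{Transfer operator of a random rotation}

Let $\alpha$ be diophantine of type $(A,\sigma)$. The operator $T_0\varphi=\E[\varphi\circ r_\alpha]$ does not increase $|\cdot|_0$, and it multiplies the $q$-th Fourier coefficient by $m_q=\E[e^{2i\pi q\alpha}]$. Since $1-\cos2\pi x\geq8\,\mathrm{dist}(x,\Z)^2$, we have
\begin{equation}\label{gap}
1-\mathrm{Re}\,m_q\geq8A^2|q|^{-2\sigma}\qquad(q\neq0).
\end{equation}

\begin{lem}\label{stationary}
If $\nu$ is stationary for a random diffeomorphism $F=r_\alpha+\zeta$, then for every $w\in C^{k-1}(\T)$,
$$\Big|\int_\T w\,d\nu-\int_\T w\,dx\Big|\ll|w|_{k-1}\,\E\|\zeta\|_0.$$
\end{lem}

\begin{proof}
Let $c_q=\int e^{2i\pi qx}d\nu$. By stationarity $c_q=\E\int e^{2i\pi qF}d\nu$, which differs from $m_qc_q$ by at most $2\pi|q|\,\E\|\zeta\|_0$. So (\ref{gap}) gives $|c_q|\ll|q|^{2\sigma+1}\E\|\zeta\|_0$ for $q\neq0$. The difference to be estimated is $\sum_{q\neq0}\hat w(q)c_q$, where $|\hat w(q)|\leq|w|_{k-1}|q|^{1-k}$, and $2\sigma+2-k\leq-2$.
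\end{proof}

\begin{lem}\label{mixing}
There is $C_0=C_0(A,\sigma,K)$ such that, if $\alpha=0$ with probability at least $\frac12$, then $|T_0^n\varphi|_0\leq C_0n^{-M}|\varphi|_K$ for all $n\geq1$ and $\varphi\in C^K(\T)$.
\end{lem}

\begin{proof}
The assumption gives $|2m_q-1|\leq1$, that is, $|m_q|^2\leq\mathrm{Re}\,m_q$. By (\ref{gap}),
$$|m_q|^n\leq\exp(-4A^2n|q|^{-2\sigma})\ll(|q|^{2\sigma}/n)^M=n^{-M}|q|^{2K/3}.$$
Multiply by $|\hat\varphi(q)|\leq|\varphi|_K|q|^{-K}$ and sum over $q\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Estimate of the Lyapunov exponent when the drift is small}

\begin{prop}\label{exponent}
There is $\tau>0$, depending only on $A$ and $\sigma$, with the following property. Let $F=r_\alpha+\zeta$ be a random element of $\Diff_+^{k+1}(\T)$ such that $\alpha=\rho(F)$ is diophantine of type $(A,\sigma)$, and let $a=(\E\|\zeta\|_0^2)^{1/2}$. If
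$$|\zeta|_{k+1}\leq\tau\ \text{ a.s.}\qquad\text{and}\qquad|\E\zeta|_k\leq\tau a,$$
then $\lambda(\nu)\leq-a^2$ for every stationary measure $\nu$ of $F$.
\end{prop}

\begin{proof}
Take $\tau\leq\frac12$. Since $\ln(1+t)\leq t-t^2/3$ for $|t|\leq\frac12$, we have
$$\lambda(\nu)\leq\int_\T w\,d\nu,\qquad\text{where }w=\E\zeta'-\tfrac13\E[\zeta'^2].$$
As $\zeta$ has a zero, $\|\zeta\|_0^2\leq\frac14\int\zeta'^2dx$, and so $\int w\,dx\leq-\frac43a^2$. By the Leibniz formula and Lemma \ref{Kolmo}, $|\zeta'^2|_{k-1}\ll|\zeta|_0|\zeta|_{k+1}\ll\tau\|\zeta\|_0$. Together with the assumption on $\E\zeta$, this gives $|w|_{k-1}\ll\tau a$. Lemma \ref{stationary} now yields $\lambda(\nu)\leq-\frac43a^2+C\tau a^2$, with $C$ independent of $K$, and we choose $\tau$ with $C\tau\leq\frac13$.
\end{proof}

\subsection{Conjugation by the mean position}

We take $\mathcal U=\{g\in\Diff_+^K(\T):\delta_K(g)<\ep_0\}$, where $\ep_0\leq\frac12$ will be chosen small in terms of $A,\sigma,K$. Let $f$ be as in the theorem, and let $\ep=\|d_K(f,r_\alpha)\|_{L^2(\Omega)}\leq\ep_0$.

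\emph{We may assume that $f=\Id$ with probability at least $\frac12$.} Indeed, toss an independent fair coin to decide whether to keep $f$ or to replace it by $\Id$. The stationary measures do not change, and $A$ becomes $A/\sqrt2$. For any $h$, the three quantities $\|d_0(hfh^{-1},r_\alpha)\|_{L^2(\Omega)}$, $|\lambda(\mu)|^{1/2}$ and $\ep$ are all divided by $\sqrt2$. So the conclusion for the new random diffeomorphism gives the conclusion for the old one.

Define
$$h_0=\Id,\qquad h_{n+1}=\E[h_n\circ f-\alpha].$$
These are the maps $h_n$ of Section 1. They belong to $\Diff_+^K(\T)$, since an average of positive derivatives is positive. The error, the drift and the size of the error in the coordinate $h_n$ are
$$\zeta_n=h_nfh_n^{-1}-r_\alpha,\qquad\varphi_n=\E\zeta_n,\qquad a_n=(\E\|\zeta_n\|_0^2)^{1/2}.$$
Note that $\|\varphi_n\|_0\leq a_n$. Taking the expectation of $h_n\circ f-\alpha=h_n+\zeta_n\circ h_n$, we get
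\begin{equation}\label{rech}
h_{n+1}=h_n+\varphi_n\circ h_n.
\end{equation}
By linearity $h_{n+2}-h_{n+1}=\E[(h_{n+1}-h_n)\circ f]$. In view of (\ref{rech}), this reads
\begin{equation}\label{recphi}
\varphi_{n+1}=\E[\varphi_n\circ G_n],\qquad\text{where }G_n=h_nfh_{n+1}^{-1}.
\end{equation}
Moreover $(G_n-r_\alpha)\circ h_{n+1}=(\zeta_n-\varphi_n)\circ h_n$, so that
\begin{equation}\label{G}
\E\|G_n-r_\alpha\|_0\leq2a_n.
\end{equation}

Finally, let $N$ be the first $n\geq0$ such that $|\varphi_n|_k\leq\tau a_n$, with $\tau$ given by Proposition \ref{exponent}. If there is no such $n$, let $N=\infty$. Neither $h_n$ nor $N$ depends on a stationary measure.

\subsection{Decay of the drift}

\begin{prop}\label{decay}
If $\ep_0$ is small enough, then for all $n<N$,
$$a_n\ll\ep(n+1)^{-4}\qquad\text{and}\qquad d_{K-k}(h_{n+1},h_n)\ll\ep(n+1)^{-2}.$$
\end{prop}

\begin{proof}
Let $B=2\cdot4^MC_0+1$. We prove by induction that, for every integer $n\leq N$,
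\begin{equation}\tag{$H_n$}
|\varphi_n|_K\leq2\ep\qquad\text{and}\qquad|\varphi_n|_0\leq B\ep(n+1)^{-M}.
\end{equation}
The two stated bounds will be obtained along the way. For $n=0$ we have $|\varphi_0|_0\leq|\varphi_0|_K\leq\ep$. Now let $n<N$ and assume $(H_j)$ for all $j\leq n$. Below, $j$ ranges over $0,\ldots,n$. The constants may depend on $B$, but not on $j$, $n$ or $\ep_0$.

By Lemma \ref{Kolmo}, $|\varphi_j|_s\ll\ep(j+1)^{-2(K-s)/k}$ for $0\leq s\leq K$. Taking $s=K-k$ and $s=k$, and using $j<N$, we get
\begin{equation}\label{rates}
|\varphi_j|_{K-k}\ll\ep(j+1)^{-2},\qquad a_j+|\varphi_j|_1\ll|\varphi_j|_k\ll\ep(j+1)^{2-M}.
\end{equation}
Since $M\geq6$, this contains the first stated bound.

\medskip\noindent\emph{The conjugacies.}
By (\ref{rech}), $h_{j+1}'=(1+\varphi_j'\circ h_j)h_j'$. Since $\sum_j|\varphi_j|_1\ll\ep$, it follows that $\delta_1(h_{j+1})\ll\ep$. So Lemma \ref{compo}(a) applies, and for $1\leq s\leq K$,
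\begin{equation}\label{increment}
\delta_s(h_{j+1})-\delta_s(h_j)\leq|\varphi_j\circ h_j|_s\ll|\varphi_j|_s+|\varphi_j|_1\,\delta_s(h_j).
\end{equation}
The discrete Gronwall inequality gives $\delta_s(h_{j+1})\ll\sum_{i\leq j}|\varphi_i|_s$. Hence
\begin{equation}\label{hbounds}
\delta_{K-k}(h_{j+1})\ll\ep,\qquad\delta_K(h_{j+1})\ll(j+1)\ep.
\end{equation}
Going back to (\ref{increment}), we get $|\varphi_j\circ h_j|_{K-k}\ll\ep(j+1)^{-2}$. As $\|\varphi_j\circ h_j\|_0\leq a_j$, the second stated bound follows.

\medskip\noindent\emph{The high norm stays bounded.}
By Lemma \ref{compo}(b) and (\ref{hbounds}), we have $\delta_2(G_j)\ll\ep_0$ a.s.\ and $\E\,\delta_K(G_j)\ll(j+1)\ep_0$. Lemma \ref{Kolmo} gives $\delta_1(G_j)^2\ll\ep_0\,\delta_0(G_j)$, so by (\ref{G}) and (\ref{rates}),
$$\E\,\delta_1(G_j)\ll(\ep_0a_j)^{1/2}\ll\ep_0(j+1)^{-2}.$$
Now apply Lemma \ref{compo}(a) to (\ref{recphi}):
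\begin{align*}
|\varphi_{j+1}|_K&\leq|\varphi_j|_K+C\big(|\varphi_j|_K\,\E\,\delta_1(G_j)+|\varphi_j|_1\,\E\,\delta_K(G_j)\big)\\
&\leq|\varphi_j|_K+C\ep_0\ep(j+1)^{-2}.
\end{align*}
Summing over $j$, we find $|\varphi_{n+1}|_K\leq(1+C\ep_0)\ep$.

\medskip\noindent\emph{The low norm decays.}
By (\ref{recphi}), (\ref{G}) and (\ref{rates}),
$$|\varphi_{j+1}-T_0\varphi_j|_0\leq4|\varphi_j|_1a_j\ll\ep^2(j+1)^{4-2M}\leq\ep_0\ep(j+1)^{-M-2}.$$
Let $m=\lfloor(n+1)/2\rfloor$, so that $m+1$ and $n+1-m$ are both at least $(n+2)/4$. Since $T_0$ does not increase $|\cdot|_0$, Lemma \ref{mixing} and $(H_m)$ give
\begin{align*}
|\varphi_{n+1}|_0&\leq|T_0^{n+1-m}\varphi_m|_0+\sum_{j=m}^n|\varphi_{j+1}-T_0\varphi_j|_0\\
&\leq(2\cdot4^MC_0+C\ep_0)\,\ep\,(n+2)^{-M}.
\end{align*}
Thus $(H_{n+1})$ holds as soon as $C\ep_0\leq1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $h=h_N$ if $N<\infty$, and $h=\lim h_n$ if $N=\infty$. By Proposition \ref{decay}, the limit exists in the $C^{K-k}$ topology, and in both cases $d_{K-k}(h,\Id)\ll\ep$. In particular $h\in\Diff_+^{K-k}(\T)$ if $\ep_0$ is small.

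If $N=\infty$, then $\|h_n\circ f-h_n-\alpha\|_0=\|\zeta_n\|_0$ tends to $0$ in $L^2(\Omega)$. Hence $hfh^{-1}=r_\alpha$ almost surely.

If $N<\infty$, let $F=hfh^{-1}=r_\alpha+\zeta_N$. Since $k+1\leq K-k$, Lemma \ref{compo}(b) gives $|\zeta_N|_{k+1}\leq C\ep_0\leq\tau$ almost surely, for small $\ep_0$. By the definition of $N$, we also have $|\E\zeta_N|_k\leq\tau a_N$. If $\mu$ is stationary for $f$, then $h_*\mu$ is stationary for $F$. It has the same exponent, because $\ln F'\circ h=\ln f'+\ln h'\circ f-\ln h'$. So Proposition \ref{exponent} gives $a_N^2\leq-\lambda(\mu)$, which is the required inequality.
\end{proof}

\section{Proof of Theorem \ref{expansion}}

Here the constants depend only on $A$ and $\sigma$. Let $T_0^*\varphi=\E[\varphi\circ r_{-\alpha}]$ be the adjoint of $T_0$, and let $\bar\zeta=\E[\zeta\circ r_{-\alpha}]$. Let $v$ be the function of mean zero with $\hat v(q)=\widehat{\E\zeta'}(q)/(1-m_q)$ for $q\neq0$. By (\ref{gap}), $\hat v(q)$ and $\hat\eta(q)$ are $O(\ep|q|^{2\sigma+1-2k})$. Therefore $\|v\|_k+\|\eta\|_k\ll\ep$, and
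$$v-T_0v=\E\zeta',\qquad\eta'-T_0^*\eta'=\bar\zeta'.$$
By stationarity and Taylor's formula,
$$\int_\T\E\zeta'\,d\mu=\int_\T\E[v\circ f-v\circ r_\alpha]\,d\mu=\int_\T\E[\zeta\cdot v'\circ r_\alpha]\,d\mu+O(\ep^3).$$
Set $w=\E[\zeta\cdot v'\circ r_\alpha-\frac12\zeta'^2]$, so that $|w|_{k-1}\ll\ep^2$. Since $\ln(1+t)=t-t^2/2+O(|t|^3)$ for $t\geq-\frac12$, the last display and Lemma \ref{stationary} give
$$\lambda(\mu)=\int_\T w\,d\mu+O(\ep^3)=\int_\T w\,dx+O(\ep^3).$$
It remains to compute this integral. Integrating by parts, we get $\int w=-\frac12\E\int\zeta'^2-\int\bar\zeta'v$, and
$$\int\bar\zeta'v=\int(\eta'-T_0^*\eta')v=\int\eta'(v-T_0v)=\E\int\zeta'\eta'.$$
On the other hand,
$$\E\int(\zeta'+\eta'-\eta'\circ r_\alpha)^2=\E\int\zeta'^2+2\,\E\int\zeta'\eta'+2\int\eta'(\eta'-T_0^*\eta'-\bar\zeta').$$
The last integral vanishes, so the right-hand side equals $-2\int w$. \qed

\section{Appendix: $C^s$ estimates}

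\begin{proof}[Proof of Lemma \ref{Kolmo}]
Taylor's formula gives $t|\varphi|_1\leq|\varphi|_0+\frac{t^2}{2}|\varphi|_2$ for all $t>0$, whence $|\varphi|_1^2\leq2|\varphi|_0|\varphi|_2$. Applying this to $\varphi^{(j-1)}$, we get $|\varphi|_j^2\leq4|\varphi|_{j-1}|\varphi|_{j+1}$. So the sequence $2^{j^2}|\varphi|_j$ is log-convex, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compo}]
(a) By the chain rule, $(\varphi\circ g)^{(s)}$ is the sum of $\varphi^{(s)}\circ g\cdot(g')^s$, which is at most $|\varphi|_s(1+C\delta_1(g))$ in absolute value, and of a bounded number of terms
$$\varphi^{(l)}\circ g\cdot(g')^p\,g^{(j_1)}\cdots g^{(j_n)},$$
where $1\leq l<s$, $p\leq s$, $n\geq1$, $j_i\geq2$ and $\sum_i(j_i-1)=s-l$. Let $\theta=\frac{l-1}{s-1}$, and apply Lemma \ref{Kolmo} to $\varphi$ and to $g-\Id$ between the orders $1$ and $s$. Since $\delta_1(g)\leq1$, such a term is bounded by a constant times
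$$|\varphi|_1^{1-\theta}|\varphi|_s^{\theta}\,\delta_1(g)^{n-1+\theta}\delta_s(g)^{1-\theta}\leq\big(|\varphi|_s\delta_1(g)\big)^\theta\big(|\varphi|_1\delta_s(g)\big)^{1-\theta}.$$
This is at most $|\varphi|_s\delta_1(g)+|\varphi|_1\delta_s(g)$.

(b) Since $gf-\Id=(f-\Id)+(g-\Id)\circ f$, part (a) gives $\delta_s(gf)\ll\delta_s(f)+\delta_s(g)$ whenever $\delta_1(f),\delta_1(g)\leq1$. If $c\leq\frac13$, then $\delta_1(gf)\leq1$ and $\delta_1(h^{-1})\leq1$, so it only remains to bound $\delta_s(h^{-1})$. Since $h^{-1}-\Id=-(h-\Id)\circ h^{-1}$, part (a) gives
$$\delta_s(h^{-1})\leq C\delta_s(h)+Cc\,\delta_s(h^{-1}).$$
Choosing $c$ with $Cc\leq\frac12$, we obtain $\delta_s(h^{-1})\ll\delta_s(h)$.
\end{proof}

\end{document}
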